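\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\de}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\mathrm{Id}}

\title[Uniqueness for Fokker-Planck equations with $BV$ coefficients]{Uniqueness for the Fokker-Planck equation with $BV$ drift and degenerate diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Fokker-Planck equation has at most one bounded nonnegative solution when the drift and the gradient of the diffusion matrix have bounded variation in space. No ellipticity, no Sobolev square root and no condition on the divergence are required. This extends the theorems of Ambrosio and of Bianchini and Bonicatto to second order equations, and settles the $BV$ case left aside by Trevisan. Two derivatives are necessary: uniqueness fails for a driftless autonomous equation in the plane whose diffusion matrix is $C^{1,\alpha}$ for every $\alpha<1$. We also prove pathwise uniqueness, among solutions with bounded densities, for stochastic equations in any dimension with square root noise and a $BV$ drift with integrable divergence.
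\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We study the uniqueness of weak solutions of the Cauchy problem
\begin{equation}\label{eq:fp}\tag{FP}
\begin{cases}
\partial_tu+\dive(bu)-\frac12\sum_{i,j}\partial_{ij}(a_{ij}u)=0&\text{in }(0,T)\times\R^d,\\
u|_{t=0}=u_0&\text{in }\R^d.
\end{cases}
\end{equation}
The drift $b$ and the symmetric matrix $a\ge0$ depend on $(t,x)$, and $a$ may degenerate in an arbitrary way. If $a=\sigma\sigma^T$, then \eqref{eq:fp} is solved by the law of any solution of
\begin{equation}\label{eq:sde}\tag{SDE}
\mathrm dX_t=b(t,X_t)\de t+\sigma(t,X_t)\de W_t .
\end{equation}

For $a=0$, bounded solutions are unique when the drift is Sobolev \cite{DPL} or $BV$ \cite{Am}, under assumptions on its divergence. Bianchini and Bonicatto \cite{BB} dispensed with these assumptions for nearly incompressible $BV$ fields, and so proved Bressan's compactness conjecture. Their construction is used in \cite{ABRV} to obtain uniqueness of bounded nonnegative solutions.

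For $a\ne0$ the theory is less complete. If $a$ is uniformly elliptic, Bonicatto, Ciampa and Crippa \cite{BCC}, following \cite{F,LBL}, show that one Sobolev derivative of $a$ forces distributional solutions to have locally finite energy, and they deduce uniqueness. In the degenerate case the classical assumption is that $a$ has two bounded derivatives \cite{Ol,SV}. It has been relaxed in two ways:
\begin{itemize}
\item Le Bris and Lions \cite{LBL} assume $a=\sigma\sigma^T$ with $\sigma\in L^2_tW^{1,2}_{\loc}$. Sobolev regularity of $\sigma$ also underlies \cite{RZ,CJ,LM} and \cite{Lu}, where $BV$ drifts with controlled divergence are allowed.
\item Trevisan \cite{Tr} assumes two Sobolev derivatives of $a$, one of $b$, and a bound on the divergence. He mentions $BV$ coefficients as a case that he does not address.
\end{itemize}
Neither approach covers the matrix $a=\min\{|x_1|,1\}\Id$, which has no factorization with $\sigma\in W^{1,2}_\loc$. Our aim is to bring the degenerate theory to the level reached for $a=0$.

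\subsection{Distributional and parabolic solutions}
Throughout, ``loc'' means local in space and global in time. We set
\[
L\phi=b\cdot\nabla\phi+\tfrac12\,a:\nabla^2\phi .
\]
A bounded function $u$ is a \emph{distributional solution} with datum $u_0\in L^\infty(\R^d)$ if
\[
\iint u\,(\partial_t\phi+L\phi)+\int u_0\,\phi(0,\cdot)=0\qquad\text{for all }\phi\in C_c^\infty([0,T)\times\R^d).
\]

\begin{center}
\fbox{\begin{minipage}{.92\textwidth}
\centerline{\textbf{Assumptions}}
\begin{enumerate}[label={\rm(A\arabic*)}]
\item\label{A1} $a$ is bounded, symmetric and nonnegative definite;
\item\label{A2} $\nabla a\in L^1((0,T);BV_\loc(\R^d))$;
\item\label{A3} $b=b_0+\sqrt a\,\theta$, with $b_0\in L^1((0,T);BV_\loc(\R^d))$ and $\theta\in L^2_\loc$;
\item\label{A4} $b\in L^1((0,T);L^1(\R^d))+L^1((0,T);L^\infty(\R^d))$.
\end{enumerate}
\end{minipage}}
\end{center}

The main case is $\theta=0$. The term $\sqrt a\,\theta$ allows the drift to be merely square integrable in the directions of diffusion. The drift of the equation in divergence form involves the $BV$ field
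\[
v:=b_0-\tfrac12\dive a,\qquad(\dive a)_i=\textstyle\sum_j\partial_ja_{ij}.
\]

Since $a$ is degenerate, the energy must be measured intrinsically. For a bounded function $g$ we write $\nabla_ag=G$ if $G\in L^2_\loc$, $G$ belongs to the range of $a$ almost everywhere, and
\[
\dive(ag)-g\dive a=\sqrt a\,G
\]
in distributions. Such a $G$ is unique, and it equals $\sqrt a\,\nabla g$ if $g$ is smooth. Extending the terminology of \cite{BCC}, we call a solution \emph{parabolic} if $\nabla_au$ exists.

\subsection{Regularity and uniqueness of distributional solutions}
Our first result is a regularity theorem without ellipticity.

\begin{thm}\label{thm:reg}
Assume \ref{A1}--\ref{A3}. Then every bounded distributional solution of \eqref{eq:fp} is parabolic.
\end{thm}

It is the first step towards the main theorem.

\begin{thm}\label{thm:main}
Assume \ref{A1}--\ref{A4}. Any two bounded nonnegative distributional solutions of \eqref{eq:fp} satisfy
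\begin{equation}\label{eq:contr}
\|u^1(t)-u^2(t)\|_{L^1}\le\|u^1_0-u^2_0\|_{L^1}\qquad\text{for a.e. }t\in(0,T).
\end{equation}
In particular, there is at most one such solution for each datum. If $\dive v\in L^1_\loc$, the same holds for bounded solutions of any sign.
\end{thm}

Some condition on the divergence is necessary for signed solutions, as $a=0$, $b=\operatorname{sign}x$ shows \cite[Example 1.1]{ABRV}. Theorem \ref{thm:main} implies stability for \eqref{eq:fp} and uniqueness in law for \eqref{eq:sde}, see Corollary \ref{cor:law}.

The proof in \cite{BB} partitions space-time into characteristics, and this has no evident analogue for diffusions. Our proof is Eulerian, and it gives a short argument for $a=0$ as well. We regularize the ratio $u/\rho$ of two solutions by solving
\[
\bar\rho\,U-\e\,\partial_\omega U=\bar u,
\]
where bars denote mollification and $\omega$ is a unit vector. This operation commutes exactly with every one-dimensional flow in the direction $\omega$, however compressible. It therefore removes the part of the commutator that comes from the singular divergence. The other parts are made small by anisotropy and Alberti's rank one theorem, as in \cite{Bo,Am}. For the diffusion we only need a \emph{bound} on the commutator, because the limit is identified by weak convergence.

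The number of derivatives in \ref{A2} cannot be lowered, even with the best possible integrability.

\begin{thm}\label{thm:ex}
There is a diagonal, compactly supported, time independent matrix $a\ge0$ on $\R^2$, with $a\in C^{1,\alpha}$ for every $\alpha<1$ and $\sum_{i,j}\partial_{ij}a_{ij}\in L^\infty$, such that \eqref{eq:fp} with $b=0$ has two different bounded probability solutions with the same datum.
\end{thm}

\subsection{Pathwise uniqueness}
In dimension one, Yamada and Watanabe \cite{YW} proved pathwise uniqueness for coefficients such as $\sqrt{|x|}$. Their method extends to systems in which each component of the noise depends on one coordinate \cite{GM}. For solutions with bounded densities we show that no such structure is needed. Below, $m^+$ is the positive part of a symmetric matrix $m$, and matrices carry the Hilbert-Schmidt norm.

\begin{thm}\label{thm:path}
Let $b\in L^1((0,T);BV_\loc)$ with $\dive b\in L^1_\loc$, and let $\sigma\in L^2_\loc$. Suppose that, for $(t,x)$ and $(t,y)$ outside a negligible subset of $(0,T)\times\R^d$,
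\begin{equation}\label{eq:S}
|\sigma(t,x)-\sigma(t,y)|\le\big(g(t,x)+g(t,y)\big)|x-y|+\big|\sqrt{m^+(t,x)}-\sqrt{m^+(t,y)}\big|,
\end{equation}
where $g\in L^2_\loc$ and $m\in L^\infty_\loc$ is a field of symmetric $k\times k$ matrices with $\nabla m\in L^1((0,T);BV_\loc)$. Let $X,Y$ solve \eqref{eq:sde} on the same filtered space, with the same $W$ and with $X_0=Y_0$. If the laws of $X_t$ and $Y_t$ have densities bounded uniformly in $t$, then $X=Y$ almost surely.
\end{thm}

This applies to $\sigma=\sqrt a$ under \ref{A1} and \ref{A2}. As $m$ may be indefinite, it also applies to a $C^2$ covariance that is nonnegative only on a closed state space, as for Wright-Fisher and Wishart diffusions, whenever the densities are bounded.

\subsection{Structure of the paper}
Section \ref{sec:comm} contains the commutator estimates and the regularization. Theorem \ref{thm:reg} is proved in Section \ref{sec:reg}, Theorems \ref{thm:main} and \ref{thm:ex} in Section \ref{sec:wp}, and Theorem \ref{thm:path} in Section \ref{sec:path}.

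\section{Commutator estimates}\label{sec:comm}
For $F\in L^1_tBV_\loc$ we regard the spatial derivative $DF=D^aF+D^sF$ as a measure on $[0,T]\times\R^d$, split into its absolutely continuous and singular parts. Alberti's theorem \cite{Al}, applied at almost every time, gives
\begin{equation}\label{eq:alberti}
D^sF=\xi\otimes n\,|D^sF|
\end{equation}
with Borel fields $\xi,n$ of unit length.

A \emph{kernel} is an even nonnegative $\zeta\in C_c^\infty(\R^d)$ with integral one. We set $\zeta_\e=\e^{-d}\zeta(\cdot/\e)$ and write $\bar g=g*\zeta_\e$ for the convolution in space.

In this section $a$ and $b_0$ are as in \ref{A1}--\ref{A3} and \emph{have compact support in space}. For a.e.\ $t$ and all $p,q\in\R^d$ we then have
\begin{equation}\label{eq:second}
\int|a(x)-a(x-p)-a(x-q)+a(x-p-q)|\de x\le|p||q|\,|D^2a_t|(\R^d).
\end{equation}

\subsection{Estimates for the diffusion}
The first lemma says that averaging at scale $\e$ preserves energy bounds.

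\begin{lem}\label{lem:avg}
Let $\lambda\ge0$ be a measure on $\R^d$ with $\int(1+|z|^2)\de\lambda<\infty$. Let $F$ be a bounded vector field and
\[
\tilde F(t,x)=\int c(t,x,z)F(t,x+\e z)\de\lambda(z),
\]
where $c$ is scalar and $|c|\le1$. Then
\[
\|\sqrt a\,\tilde F\|_{L^2_{t,x}}\le C(\lambda,a)\big(\|\sqrt a\,F\|_{L^2_{t,x}}+\e\|F\|_\infty\big).
\]
\end{lem}
\begin{proof}
By the Cauchy-Schwarz inequality and a translation,
\[
\|\sqrt a\,\tilde F\|_{L^2}^2\le\lambda(\R^d)\int\!\!\iint a(t,x-\e z)F(t,x)\cdot F(t,x)\de x\de t\de\lambda(z).
\]
Since $a\ge0$, we have $a(x-h)\le2a(x)+[a(x+h)-2a(x)+a(x-h)]$. We conclude by \eqref{eq:second}.
\end{proof}

The next estimate is a version for measures of the cancellation behind the commutator estimate in \cite{Tr}. Let $L_0=b_0\cdot\nabla+\frac12a:\nabla^2$.

\begin{lem}\label{lem:comm}
For a.e.\ $t$ and every bounded, compactly supported $w$,
\[
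\Big|\int w\,L_0\bar{\bar w}+\frac12\int|\sqrt a\,\nabla\bar w|^2\Big|\le C(\zeta)\|w\|_\infty^2\big(|D^2a_t|+|Db_{0,t}|\big)(\R^d).
\]
\end{lem}
\begin{proof}
Let $K=\zeta_\e*\zeta_\e$. Since $\nabla K$ is odd,
\[
\int w\,b_0\cdot\nabla\bar{\bar w}=\frac12\iint w(x)w(y)\big(b_0(x)-b_0(y)\big)\cdot\nabla K(x-y)\de x\de y,
\]
and this is bounded by $C\|w\|_\infty^2|Db_{0,t}|(\R^d)$. Next, we have $\nabla^2K(x-y)=-\int\nabla\zeta_\e(z-x)\otimes\nabla\zeta_\e(z-y)\de z$. Hence $\int w\,a:\nabla^2\bar{\bar w}+\int|\sqrt a\,\nabla\bar w|^2$ equals
\[
\iiint w(x)w(y)\,[a(z)-a(x)]:\nabla\zeta_\e(z-x)\otimes\nabla\zeta_\e(z-y)\de x\de y\de z.
\]
The symmetric part of the tensor product is invariant under $x\leftrightarrow y$ and under $z\mapsto x+y-z$. We may thus replace the bracket by
\[
\tfrac12\,[a(z)-a(x)-a(y)+a(x+y-z)].
\]
It remains to apply \eqref{eq:second} in the variable $z$, with $p=z-x$ and $q=z-y$.
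\end{proof}

\begin{defn}
Let $g_\e(t,x)$ be of class $C^1$ in $x$. We write $g_\e\Rightarrow g$ if
\[
\sup_{0<\e<1}\big(\|g_\e\|_\infty+\e\|\nabla g_\e\|_\infty+\|\sqrt a\,\nabla g_\e\|_{L^2_{t,x}}\big)<\infty,
\]
and if $g_\e\to g$ and $\e\nabla g_\e\to0$ in $L^1_\loc$ as $\e\to0$.
\end{defn}

\begin{lem}\label{lem:conv}
Let $g_\e\Rightarrow g$, possibly vector valued. Then:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\nabla_ag$ exists, and $\sqrt a\,\nabla g_\e\rightharpoonup\nabla_ag$ weakly in $L^2_{t,x}$;
\item $g_\e*\zeta_\e\Rightarrow g$;
\item if $\Phi$ is smooth, then $\Phi(g_\e)\Rightarrow\Phi(g)$ and $\nabla_a\Phi(g)=\Phi'(g)\nabla_ag$.
\end{enumerate}
\end{lem}
\begin{proof}
Any weak limit $G$ of $\sqrt a\,\nabla g_\e$ lies in the range of $a$. Passing to the limit in $a\nabla g_\e=\dive(ag_\e)-g_\e\dive a$ gives $G=\nabla_ag$, which proves (i). Point (ii) follows from Lemma \ref{lem:avg}, and (iii) from (i) and the usual chain rule.
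\end{proof}

\subsection{Regularization in the mass coordinate}
Fix a unit vector $\omega$, a constant $\eta>0$ and functions $r_\e\ge\eta$ with $r_\e\Rightarrow r$. At each time we define
\[
\mathcal R^\pm g(x)=\int_0^\infty\exp\Big(-\int_0^sr_\e(x\pm\e s'\omega)\de s'\Big)g(x\pm\e s\omega)\de s.
\]
This is the unique bounded solution $h$ of $(r_\e\mp\e\partial_\omega)h=g$. It is an average of $g/r_\e$ in the mass coordinate $\int r_\e$, a classical tool in dimension one (see e.g.\ \cite{BJ}).

\begin{lem}\label{lem:res}
Let $g$ be bounded and $h=\mathcal R^\pm g$.
\begin{enumerate}[label={\rm(\roman*)}]
\item We have $|h|\le\|g\|_\infty/\eta$. If $|g|\le r_\e\phi$ with $\phi$ Lipschitz, then $|h|\le\phi+C\e\|\nabla\phi\|_\infty$.
\item If $g\in C^1_b$, then $\nabla h=\mathcal R^\pm(\nabla g-h\nabla r_\e)$.
\item If $g_\e\Rightarrow g$, then $\mathcal R^\pm g_\e\Rightarrow g/r$.
\end{enumerate}
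\end{lem}
\begin{proof}
The exponential is at most $e^{-\eta s}$, and $\mathcal R^\pm r_\e=1$. This gives (i). Differentiating the equation for $h$ gives (ii).

For (iii), let $h_\e=\mathcal R^\pm g_\e$. By (ii), $\nabla h_\e$ is obtained from $\nabla g_\e-h_\e\nabla r_\e$ as in Lemma \ref{lem:avg}, where $\lambda$ is the image of $e^{-\eta s}\de s$ under $s\mapsto\pm s\omega$. Hence $\sqrt a\,\nabla h_\e$ is bounded in $L^2$, while $\e\nabla h_\e$ is bounded and tends to zero in $L^1_\loc$. Finally $h_\e=(g_\e\pm\e\partial_\omega h_\e)/r_\e\to g/r$.
\end{proof}

We will choose $\omega$ locally close to the vector $n$ in \eqref{eq:alberti}.

\begin{lem}\label{lem:part}
Let $\mu\ge0$ be a Radon measure on $[0,T]\times\R^d$, let $n$ be a Borel field of unit vectors, and let $R,\tau>0$. There are finitely many unit vectors $\omega_i$ and smooth $\phi_i\ge0$, supported in $[0,T]\times B_{R+2}$, such that $\sum_i\phi_i\le1$, with equality on $[0,T]\times B_{R+1}$, and
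\[
\sum_i\int\phi_i\,|n-\omega_i|\de\mu\le\tau.
\]
\end{lem}
\begin{proof}
On $[0,T]\times\overline B_{R+2}$, approximate $n$ in $L^1(\mu)$ by a continuous field $\tilde n$. Take a partition of unity so fine that $\tilde n$ is close to a constant $\tilde n_i$ on the support of each $\phi_i$. If $\omega_i$ is a unit vector closest to $\tilde n_i$, then $|n-\omega_i|\le2|n-\tilde n_i|$.
\end{proof}

\section{The Regularity Theorem}\label{sec:reg}
Let $\chi\in C_c^\infty(\R^d)$. When studying $\chi u$ we multiply $a$, $b_0$ and $\theta$ by a cut-off function equal to one near the support of $\chi$. The equation is unchanged there, and Section \ref{sec:comm} applies.

\begin{prop}\label{prop:reg}
Assume \ref{A1}--\ref{A3} and let $u$ be a bounded distributional solution. Then $(\chi u)*\zeta_\e\Rightarrow\chi u$ for every kernel $\zeta$.
\end{prop}
\begin{proof}
Let $w=\chi u$. Only the bound on $I_\e=\|\sqrt a\,\nabla\bar w\|_{L^2_{t,x}}$ needs a proof. For smooth $\phi$,
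\[
uL(\chi\phi)=wL_0\phi+F\cdot\sqrt a\,\nabla\phi+f\phi,
\]
where $F=u(\chi\theta+\sqrt a\,\nabla\chi)\in L^2_{t,x}$ and $f=uL\chi\in L^1_{t,x}$. Thus $\bar w$ is absolutely continuous in time, with values in $C_b^j$ for every $j$, and
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int\bar w^2=\int wL_0\bar{\bar w}+\int F\cdot\sqrt a\,\nabla\bar{\bar w}+\int f\bar{\bar w}.
\]
We integrate in time, and apply Lemma \ref{lem:comm} to the first term and Lemma \ref{lem:avg} to the second. This gives $\frac12I_\e^2\le C(1+I_\e)$ with $C$ independent of $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Apply Proposition \ref{prop:reg} and Lemma \ref{lem:conv}(i), with $\chi=1$ on an arbitrary ball.
\end{proof}

Consequently, every bounded solution satisfies the equation in divergence form
\begin{equation}\label{eq:div}\tag{FP-div}
\partial_tu+\dive(vu)=\dive(\sqrt a\,J),\qquad J=\tfrac12\nabla_au-u\theta\in L^2_\loc.
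\end{equation}

\section{Well-posedness of the Cauchy problem}\label{sec:wp}
\subsection{An inequality for the absolute value}
Write $\dive v=\dive^av+\dive^sv$ for the Lebesgue decomposition. Both parts of Theorem \ref{thm:main} will follow from the next statement.

\begin{prop}\label{prop:kato}
Assume \ref{A1}--\ref{A3}. Let $u$ and $\varrho\ge0$ be bounded distributional solutions, and let $\eta>0$ be a constant with $|u|\le\varrho+\eta$. Then for every nonnegative $\phi\in C_c^\infty([0,T)\times\R^d)$
\begin{equation}\label{eq:kato}
-\iint|u|(\partial_t\phi+L\phi)-\int|u_0|\phi(0,\cdot)\le3\eta\int\phi\de|\dive^sv|.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1. Localization.} Fix $R$ and consider test functions $\phi\ge0$ supported in $[0,T)\times B_R$. Take $\chi\in C_c^\infty(\R^d;[0,1])$ equal to one on $B_{R+1}$, and cut off the coefficients as in Section \ref{sec:reg}. From now on $u$ stands for $\chi u$, and $\rho=\chi\varrho+\eta$. Then $|u|\le\rho$, and \eqref{eq:div} gives
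\begin{align*}
\partial_tu+\dive(vu)&=\dive(\sqrt a\,J_1)+f_1,\\
\partial_t\rho+\dive(v\rho)&=\dive(\sqrt a\,J_2)+f_2+\eta\dive v.
\end{align*}
Here $J_i\in L^2_{t,x}$ and $f_i\in L^1_{t,x}$ have compact support in space, and in $B_{R+1}$
\begin{equation}\label{eq:J}
f_1=f_2=0,\qquad J_1=\tfrac12\nabla_au-u\theta,\qquad J_2=\tfrac12\nabla_a\rho-(\rho-\eta)\theta.
\end{equation}
Fix $\kappa\in(0,1)$, let $\beta(s)=\sqrt{s^2+\kappa^2}$, and set
\[
w=u/\rho,\qquad h=\rho\beta(w),\qquad p=\beta'(w),\qquad q=\beta(w)-w\beta'(w).
\]
Define $h_0$ in the same way from the initial data. By Proposition \ref{prop:reg} and Lemma \ref{lem:conv}, the functions $w,h,p,q$ have intrinsic gradients, given by the chain rule. Consider the linear functional
\begin{align*}
\mathcal D(\phi)={}&-\iint h(\partial_t\phi+v\cdot\nabla\phi)-\int h_0\phi(0,\cdot)\\
&+\iint\big(J_1\cdot\nabla_a(\phi p)+J_2\cdot\nabla_a(\phi q)\big)-\eta\iint\phi q\dive^av.
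\end{align*}
In Steps 2--4 we prove that
\begin{equation}\label{eq:D}
\mathcal D(\phi)\le3\eta\int\phi\de|\dive^sv|.
\end{equation}
In those steps $C$ depends only on $d,\eta,\kappa$ and $\|\rho\|_\infty$, while the terms $O(\e)$ may depend on all the other parameters.

\emph{Step 2. The regularized ratio.} Fix a unit vector $\omega$ and $\gamma\in(0,1)$. Let $\nabla'$ and $\dive'$ be the gradient and the divergence along $\omega^\perp$. Fix a radial kernel $\zeta^0$ supported in $B_1$, and use the kernel
\[
\zeta(z)=\frac{\zeta^0(M^{-1}z)}{\det M},\qquad M=\gamma\,\omega\otimes\omega+\gamma^{-1}(\Id-\omega\otimes\omega).
\]
Then $\e|\nabla'\bar u|+\e|\nabla'\bar\rho|\le C\gamma$. With $r_\e=\bar\rho$ we define
\[
U=\mathcal R^+\bar u,\qquad P=\mathcal R^-\big(\bar\rho\,\phi\,\beta'(U)\big),\qquad Q=\phi\beta(U)-PU.
\]
Proposition \ref{prop:reg} and Lemmas \ref{lem:conv} and \ref{lem:res} give
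\begin{equation}\label{eq:UPQ}
U\Rightarrow w,\qquad P\Rightarrow\phi p,\qquad Q\Rightarrow\phi q.
\end{equation}
We also have the pointwise bounds
\begin{equation}\label{eq:bounds}
\begin{gathered}
|U|\le1,\qquad\e|\partial_\omega U|\le C,\qquad\e|\nabla'U|\le C\gamma,\\
|P|\le\phi+O(\e),\qquad|Q|\le3\phi+O(\e),\qquad\e|\nabla P|+\e|\nabla Q|\le C\phi+O(\e).
\end{gathered}
\end{equation}
Indeed, $U$ and $P$ are bounded by Lemma \ref{lem:res}(i). Their derivatives along $\omega$ are given by $\e\partial_\omega U=\bar\rho U-\bar u$ and $\e\partial_\omega P=\bar\rho(\phi\beta'(U)-P)$. Their other derivatives are bounded by Lemma \ref{lem:res}(ii) and (i). The bounds on $Q$ follow.

\emph{Step 3. The equation for $U$.} Let $\mathcal Tg=\partial_tg+\dive(\bar vg)$. Then $\mathcal T\bar u=S_1$ and $\mathcal T\bar\rho=S_2$, where
\begin{align*}
S_1&=\dive E_1+\dive\overline{\sqrt a\,J_1}+\bar f_1,&E_1&=\bar v\bar u-\overline{vu},\\
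S_2&=\dive E_2+\dive\overline{\sqrt a\,J_2}+\bar f_2+\eta\dive\bar v,&E_2&=\bar v\bar\rho-\overline{v\rho}.
\end{align*}
Like $\bar u$ and $\bar\rho$, the function $U$ is absolutely continuous in time with values in $C_b^j$. Set $\dot U=\partial_tU+\bar v\cdot\nabla U$. We have
\[
\mathcal T(\partial_\omega U)=\partial_\omega\dot U+\dive\bar v\,\partial_\omega U-\partial_\omega\bar v\cdot\nabla U.
\]
The derivative $\partial_\omega(\bar v\cdot\omega)$ cancels between the last two terms. Applying $\mathcal T$ to $\bar\rho U-\e\partial_\omega U=\bar u$ we therefore find
\begin{equation}\label{eq:Udot}
(\bar\rho-\e\partial_\omega)\dot U=S_1-US_2+\Gamma,\qquad\Gamma=\e\big(\dive'\bar v\,\partial_\omega U-\partial_\omega\bar v\cdot\nabla'U\big).
\end{equation}
We now test the identity $\mathcal T(\bar\rho\beta(U))=\bar\rho\beta'(U)\dot U+\beta(U)S_2$ with $\phi$. Recall that $\bar\rho\phi\beta'(U)=(\bar\rho+\e\partial_\omega)P$, and note that $P$ decays exponentially. An integration by parts and \eqref{eq:Udot} give
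\begin{equation}\label{eq:id}
-\iint\bar\rho\beta(U)(\partial_t\phi+\bar v\cdot\nabla\phi)-\int\bar\rho\beta(U)\phi\Big|_{t=0}=\iint(PS_1+QS_2+P\Gamma).
\end{equation}

\emph{Step 4. The limit $\e\to0$.} The left hand side of \eqref{eq:id} converges to the first line of $\mathcal D(\phi)$. For the initial term, $U(0,\cdot)\to u_0/\rho_0$ in $L^1_\loc(\R^d)$ by the proof of Lemma \ref{lem:res}(iii) at $t=0$. By \eqref{eq:UPQ} and Lemma \ref{lem:conv},
\[
\iint P\dive\overline{\sqrt a\,J_1}=-\iint J_1\cdot\sqrt a\,\nabla\bar P\longrightarrow-\iint J_1\cdot\nabla_a(\phi p),
\]
and likewise for $Q$ and $J_2$. The terms with $\bar f_i$ tend to zero, since $\phi f_i=0$. Moreover, by \eqref{eq:bounds},
\[
\limsup_{\e\to0}\iint Q\dive\bar v\le\iint\phi q\dive^av+3\int\phi\de|\dive^sv|.
\]

It remains to estimate $\mathcal E_\e=\iint(P\Gamma-E_1\cdot\nabla P-E_2\cdot\nabla Q)$. Consider the measure $\lambda=|Dv\,M|$. We have
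\[
|E_i(x)|\le C\int|v(x)-v(x-\e Mz)|\zeta^0(z)\de z\le C\e\int_0^1\lambda*\zeta_{s\e}(x)\de s
\]
and
\[
|\dive'\bar v|+\gamma|\partial_\omega\bar v|\le C\,\lambda*\zeta_\e.
\]
Hence $|\mathcal E_\e|\le C\int g_\e*k_\e\de\lambda$, where $k_\e$ is a probability density supported in $B_{\e/\gamma}$ and
\[
g_\e=\e|\nabla P|+\e|\nabla Q|+\e|P|\big(|\partial_\omega U|+\gamma^{-1}|\nabla'U|\big).
\]
By \eqref{eq:bounds} we have $g_\e\le C\phi+O(\e)$, and by \eqref{eq:UPQ} we have $g_\e\to0$ in $L^1_\loc$. The same holds for $g_\e*k_\e$, so the absolutely continuous part of $\lambda$ does not contribute to the limit. By \eqref{eq:alberti} its singular part is $|Mn||D^sv|$, and $|Mn|\le\gamma+|n-\omega|/\gamma$. We have proved
\[
\mathcal D(\phi)\le3\eta\int\phi\de|\dive^sv|+C\int\phi\Big(\gamma+\frac{|n-\omega|}\gamma\Big)\de|D^sv|.
\]
Neither $\mathcal D$ nor $C$ depends on $\omega$ or $\gamma$. Take $\phi_i,\omega_i$ from Lemma \ref{lem:part} with $\mu=|D^sv|$ and $\tau=\gamma^2$. We apply the inequality to $\phi\phi_i$ and $\omega_i$, sum over $i$, and let $\gamma\to0$. This proves \eqref{eq:D}.

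\emph{Step 5. The limit $\kappa\to0$.} Note that $0\le q\le\kappa$ and $w^2\beta''(w)\le\kappa$. On the support of $\phi$, \eqref{eq:J} and the chain rule give
\begin{align*}
pJ_1+qJ_2&=\tfrac12\nabla_ah-(h-\eta q)\theta,\\
J_1\cdot\nabla_ap+J_2\cdot\nabla_aq&=\beta''(w)\big(\tfrac12\rho|\nabla_aw|^2-\eta w\,\theta\cdot\nabla_aw\big)\ge-\tfrac12\kappa\eta|\theta|^2.
\end{align*}
By definition $\iint\nabla_ah\cdot\sqrt a\,\nabla\phi=-\iint h\dive(a\nabla\phi)$, and
\[
L\phi=(v+\sqrt a\,\theta)\cdot\nabla\phi+\tfrac12\dive(a\nabla\phi).
\]
Therefore
\[
\mathcal D(\phi)\ge-\iint h(\partial_t\phi+L\phi)-\int h_0\phi(0,\cdot)-C'\kappa,
\]
with $C'$ independent of $\kappa$. Since $h\to|u|$ and $h_0\to|u_0|$ uniformly as $\kappa\to0$, \eqref{eq:D} implies \eqref{eq:kato}.
\end{proof}

\subsection{Uniqueness and existence}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u=u^1-u^2$. If $u^1,u^2\ge0$, apply Proposition \ref{prop:kato} with $\varrho=u^1+u^2$ and let $\eta\to0$. If $\dive^sv=0$, apply it with $\varrho=0$ and $\eta>\|u\|_\infty$. In both cases the left hand side of \eqref{eq:kato} is nonpositive.

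Write $b=b'+b''$ with $b'\in L^1_{t,x}$ and $b''\in L^1_tL^\infty_x$. For $R\ge1$ let $\psi_R(x)=\exp(1-\sqrt{1+|x/R|^2})$. After a truncation we may use $\psi_R$ as a test function. Since $|\nabla\psi_R|+|\nabla^2\psi_R|\le C\psi_R/R$, for a.e.\ $t$ we obtain
\[
\int|u(t)|\psi_R\le\|u_0\|_{L^1}+\frac CR\|u\|_\infty\|b'\|_{L^1}+\frac CR\int_0^t\big(1+\|b''(s)\|_\infty\big)\int|u(s)|\psi_R\de x\de s.
\]
Gronwall's lemma and the limit $R\to\infty$ give \eqref{eq:contr}.
\end{proof}

A bounded solution need not exist, because the coefficients may concentrate mass. The following sufficient condition is standard (cf.\ \cite{F,LBL,BCC}).

\begin{lem}\label{lem:exist}
Assume \ref{A1}, \ref{A4} and $\dive b-\frac12\sum_{i,j}\partial_{ij}a_{ij}\ge-c(t)$ in distributions, with $0\le c\in L^1(0,T)$. For bounded $u_0\ge0$ and $f\ge0$, equation \eqref{eq:fp} with source $f$ has a bounded nonnegative solution.
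\end{lem}
\begin{proof}
Mollify the data and the coefficients, and add $\e\,\Id$ to $a$. By the maximum principle, the solutions of these uniformly parabolic problems lie between $0$ and $(\|u_0\|_\infty+T\|f\|_\infty)e^{\|c\|_{L^1}}$. Any weak$^*$ limit is a solution.
\end{proof}

\begin{cor}\label{cor:law}
Assume \ref{A1}--\ref{A4}.
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $0\le u^j\le C$ solve \eqref{eq:fp} with coefficients $a^j\to a$ and $b^j\to b$ in $L^1_\loc$, and with data converging weakly$^*$ to $u_0$. Then $u^j$ converges weakly$^*$ to the unique bounded nonnegative solution with datum $u_0$.
\item Let $\sigma\sigma^T=a$. Two weak solutions of \eqref{eq:sde} with the same initial law and with uniformly bounded densities have the same law.
\end{enumerate}
\end{cor}
\begin{proof}
Every weak$^*$ limit point in (i) is a bounded nonnegative solution, so Theorem \ref{thm:main} applies.

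For (ii) we use the usual induction \cite{SV}. Suppose that the joint laws of the two solutions agree at times $t_1<\dots<t_j$, and let $0\le F\le1$ be Borel. For $t\ge t_j$, the measures $E\mapsto\E[F(X_{t_1},\dots,X_{t_j})\mathbf 1_E(X_t)]$ form a weakly continuous, bounded, nonnegative solution of \eqref{eq:fp}. By Theorem \ref{thm:main} on $(t_j,T)$, they are the same for the two solutions.
\end{proof}

\subsection{Sharpness of the regularity assumption}
In the example, mass sitting on a Cantor set of positive measure can either stay there or escape through the gaps.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Rescaling time, we may assume $T=1$.

\emph{The Cantor set.} Let $l_n=2^{-n}(1+\frac1{n+1})$. Generation $0$ consists of $[0,2]$. Each interval of generation $n$ has two closed children of length $l_{n+1}$, concentric with its two halves. At each end of the parent they leave a margin of length
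\[
\frac{l_n}4-\frac{l_{n+1}}2=\frac{2^{-n-2}}{(n+1)(n+2)}.
\]
The resulting Cantor set $\mathcal C$ has measure $2^{-n}$ in each interval of generation $n$. Let $K=\mathcal C\times\mathcal C$, so that $|K|=1$.

\emph{The matrix.} For each interval $I$ of generation $n$, place in each of its two margins a rescaled copy of a fixed smooth nonnegative bump, of mass $2^{-n-1}$, symmetrically about the centre of $I$. Let $\mu_n$ be the sum of these bumps. Then $\mu_n=0$ on $\mathcal C$, and $\mu_n\rightharpoonup\mathbf 1_{\mathcal C}$ as measures.

On each such $I$, the functions $\mu_n$ and $\mu_{n+1}$ have the same mass and barycentre. Hence $\mu_n-\mu_{n+1}=V_n''$ for a smooth $V_n$ supported in these intervals. On the margins $V_n$ is convex, and it vanishes to first order at the endpoints of $I$. Between the margins it is concave. Thus $V_n\ge0$. Set $a_{12}=a_{21}=0$ and
\[
a_{11}=\sum_{n\ge0}V_n(x_1)\mu_{n+1}(x_2),\qquad a_{22}=\sum_{n\ge0}\mu_n(x_1)V_n(x_2).
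\]
For $j=0,1,2$ we have
\[
|\mu_n^{(j)}|\le C(n+1)^62^{jn},\qquad|V_n^{(j)}|\le C(n+1)^22^{(j-2)n}.
\]
By interpolation, the $n$-th terms have $C^{1,\alpha}$ norm at most $C(n+1)^82^{(\alpha-1)n}$. So $a\in C^{1,\alpha}$ for all $\alpha<1$. The matrix $a$ vanishes on $K$ and outside $[0,2]^2$. With $f=\mu_0\otimes\mu_0$,
\begin{equation}\label{eq:dd}
\sum_{i,j}\partial_{ij}a_{ij}=\sum_{n\ge0}(\mu_n\otimes\mu_n-\mu_{n+1}\otimes\mu_{n+1})=f-\mathbf 1_K\in L^\infty.
\end{equation}

\emph{The two solutions.} Lemma \ref{lem:exist} gives a bounded solution $y\ge0$ with datum $1-\mathbf 1_K$. It also gives a bounded solution $z\ge0$ with datum zero and source $f/2$. The latter vanishes outside $[0,2]^2$, and $\int z(t)=t/2$. By \eqref{eq:dd} and the identity $a\mathbf 1_K=0$, the functions
\[
u^1=1-\tfrac t2\mathbf 1_K+z,\qquad u^2=\mathbf 1_K+y
\]
are bounded nonnegative solutions with datum $1$.

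Suppose that $u^1=u^2$. Then $z\ge t/2$ on $K$, and the value of its integral forces $z=\frac t2\mathbf 1_K$. The equation for $z$ then reads $\mathbf 1_K=f$, which is false. So $u^1\ne u^2$. Both equal one outside $[0,2]^2$, and multiplying them by $\frac14\mathbf 1_{[0,2]^2}$ gives two different probability solutions.
\end{proof}

\subsection{Further comments and remarks}
\begin{itemize}
\item Adding inactive variables extends Theorem \ref{thm:ex} to every $d\ge2$. The matrix belongs to $W^{s,p}_\loc$ for all $s<2$ and $p\le\infty$. Thus $s=2$ is the exact threshold for uniqueness in the Sobolev scale, for every $p\in[1,\infty]$.
\item In the uniformly elliptic case one derivative of $a$ is enough \cite{BCC}, and unbounded solutions can be treated. Those results are not contained in ours. Theorem \ref{thm:ex} shows that ellipticity is essential for them.
\end{itemize}

\section{The Pathwise Uniqueness Theorem}\label{sec:path}
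We use the logarithmic functional of Crippa and De Lellis \cite{CDL}, applied to stochastic equations in \cite{Z,CJ}. Set $\ell=\log(1/\delta)$. The usual estimates lose a multiple of $\ell$ in both the drift and the noise, which is just too much. We show that the two losses are governed by a single direction, and we make them small with an anisotropic distance.

Fix $R>0$. We only work in $B_{R+3}$, so we may assume that $m$ is bounded and has compact support in space.

\subsection{Derivatives of the square root}
Let $f_1$ be smooth, with $f_1(s)=0$ for $s\le0$ and $f_1(s)=\sqrt s$ for $s\ge1$. Let $f_\delta(s)=\delta f_1(s/\delta^2)$. Then
\begin{equation}\label{eq:f}
|f_\delta(s)-\sqrt{s^+}|\le C\delta,\qquad|f_\delta'(s)|\le C|s|^{-1/2}.
\end{equation}
The next lemma is an endpoint substitute for the theorem of Lions and Villani \cite{LV} on Sobolev square roots.

\begin{lem}\label{lem:root}
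We have $\nabla\tr m^+\in L^1_tBV$. Let $\mu=|D^sF|$ and $n$ be given by \eqref{eq:alberti} for $F=(b,\nabla m,\nabla\tr m^+)$. For every unit vector $e$ and every $0\le\phi\in C_c([0,T]\times\R^d)$,
\[
\limsup_{\delta\to0}\frac1\ell\iint\phi\,|\partial_ef_\delta(m)|^2\le C(k)\int\phi\,|e\cdot n|\de\mu.
\]
\end{lem}
\begin{proof}
Let $f$ be smooth and $G''=(f')^2$. Denote by $f[s,s']$ the mean of $f'$ between $s$ and $s'$. Jensen's inequality gives $f[s,s']^2\le G'[s,s']$.

Let $p$ be a smooth field of symmetric matrices. At a given point, take an orthonormal eigenbasis of $p$, with eigenvalues $s_i$. In this basis
\begin{equation}\label{eq:DK}
(\partial_ef(p))_{ij}=f[s_i,s_j](\partial_ep)_{ij},
\end{equation}
see \cite[Theorem V.3.3]{Bh}. Therefore
\begin{equation}\label{eq:glaeser}
|\partial_ef(p)|^2\le\tr\big(\partial_eG'(p)\,\partial_ep\big)\le\partial_{ee}\tr G(p)+\sqrt k\sup_{|s|\le\|p\|_\infty}|G'(s)|\,|\partial_{ee}p|.
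\end{equation}
By mollification and lower semicontinuity, the inequality between the outer terms holds for every $p$ with the same regularity as $m$, in distributions at a.e.\ time. The choice $f(s)=s$ shows that $\nabla m\in L^2_{t,x}$.

Now take $f=f_\delta$ and $G_\delta(0)=G_\delta'(0)=0$. For $s\ge\delta^2$ we have $G_\delta'(s)=c+\frac14\log(s/\delta^2)$. Hence $G_\delta(s)/\ell\to s^+/2$ locally uniformly, and $0\le G'_\delta/\ell\le\frac12+o(1)$ on bounded sets. So the measures $\ell^{-1}|\partial_ef_\delta(p)|^2$ are bounded, and each of their weak limits $\nu$ satisfies
\begin{equation}\label{eq:nu}
0\le2\nu\le\partial_{ee}\tr p^++\sqrt k\,|\partial_{ee}p|.
\end{equation}
The right hand side is thus a nonnegative measure, with the same total mass as $\sqrt k\,|\partial_{ee}p|$. Since $e$ is arbitrary, $\nabla\tr p^+\in L^1_tBV$.

We claim that for $p=m$ every such limit $\nu$ is singular. Given $\tau>0$, take $\psi\in C_c^\infty(-2\tau,2\tau)$ with $\psi(s)=s$ for $|s|\le\tau$. Since $\nabla m\in L^2$, the field $p=\psi(m)$ has the same regularity as $m$. If $|s|,|s'|\le\tau$, then $f_\delta[s,s']=(f_\delta\circ\psi)[s,s']$. Otherwise $|f_\delta[s,s']|\le C\tau^{-1/2}$, by \eqref{eq:f}. So \eqref{eq:DK} gives
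\[
|\partial_ef_\delta(m)|^2\le|\partial_ef_\delta(p)|^2+C\tau^{-1}|\partial_em|^2.
\]
Hence $\nu$ also satisfies \eqref{eq:nu} with $p=\psi(m)$. The absolutely continuous derivative of a $BV$ function vanishes a.e.\ on each level set \cite[Proposition 3.92]{AFP}. Using this twice, the absolutely continuous part of the right hand side of \eqref{eq:nu} vanishes a.e.\ on $\{\psi(m)=0\}$. This set contains all points at which $m$ has no eigenvalue with $0<|s|<2\tau$. Letting $\tau\to0$ proves the claim.

Taking singular parts in \eqref{eq:nu} with $p=m$ now gives $\nu\le C|e\cdot n|\mu$.
\end{proof}

\subsection{Anisotropic estimates}
For a unit vector $\omega$ and $\gamma\in(0,1)$ let $A=\omega\otimes\omega+\gamma(\Id-\omega\otimes\omega)$. Let $\langle z\rangle=(|z|^2+\delta^2)^{1/2}$ and
\[
N(z)=\Pi(z)+\gamma\langle z\rangle,\qquad\Pi(z)=\big((z\cdot\omega)^2+\gamma^4\langle z\rangle^2\big)^{1/2}.
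\]
Note that $\gamma\langle z\rangle\le N\le3\langle z\rangle$. In the direction $\omega$, the function $N$ plays the role of the smoothed absolute value of \cite{YW}.

\begin{lem}\label{lem:N}
For all $z,h\in\R^d$,
\[
|\nabla\log N\cdot h|\le\frac{3|Ah|}{\max\{|Az|,\gamma\delta\}},\qquad\nabla^2\log N\,h\cdot h\le\frac{8\gamma|h|^2}{\max\{|A^2z|,\gamma^2\delta\}^2}.
\]
\end{lem}
\begin{proof}
The first bound follows from $|\nabla N\cdot h|\le|h\cdot\omega|+2\gamma|h|$ and $N\ge|z\cdot\omega|+\gamma\langle z\rangle$.

For the second, let $|h|=1$. We have $\Pi=|y|$ with $y=(z\cdot\omega,\gamma^2z,\gamma^2\delta)$. The component of $(h\cdot\omega,\gamma^2h,0)$ orthogonal to $y$ has length at most $\gamma^2\langle z\rangle/\Pi+\gamma^2$. Since $\gamma^2\langle z\rangle\le\Pi\le\sqrt2\langle z\rangle$,
\[
\Pi^2\,\nabla^2N\,h\cdot h\le\frac{\gamma^4(\langle z\rangle+\Pi)^2}\Pi+\frac{\gamma\Pi^2}{\langle z\rangle}\le6\gamma^2\langle z\rangle+2\gamma\Pi\le8\gamma N.
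\]
We conclude because $\nabla^2\log N\le\nabla^2N/N$ and $\Pi\ge\max\{|A^2z|,\gamma^2\delta\}$.
\end{proof}

Let $X,Y$ be as in Theorem \ref{thm:path}, and set $Z=X-Y$ and $\Delta F=F(t,X_t)-F(t,Y_t)$. Let $\phi\ge0$ be continuous and supported in $[0,T]\times B_{R+2}$, and let $0<r<\gamma^2/3$. Define $\phi^r(t,x)=\max\{\phi(t,y):|y-x|\le3r/\gamma^2\}$. For processes $H^\delta\ge0$ write
\[
[H^\delta]=\limsup_{\delta\to0}\frac1\ell\,\E\int_0^T\phi(t,X_t)\mathbf 1_{\{|Z_t|\le r\}}H^\delta_t\de t.
\]

\begin{lem}\label{lem:dq}
With $C$ depending only on $d$, $k$ and the bound on the densities,
\begin{align*}
\Big[\frac{|A\Delta b|}{\max\{|AZ|,\gamma\delta\}}\Big]&\le C\int\phi^r\big(\gamma+\gamma^{-1}|n-\omega|\big)\de\mu,\\
\Big[\frac{|\Delta\sigma|^2}{\max\{|A^2Z|,\gamma^2\delta\}^2}\Big]&\le C\int\phi^r\big(1+\gamma^{-4}|n-\omega|\big)\de\mu.
\end{align*}
\end{lem}
\begin{proof}
At Lebesgue points $x,y$ of $F\in BV_\loc$ we have the classical inequalities (see \cite{CDL,CJ})
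\begin{equation}\label{eq:riesz}
\begin{split}
|F(x)-F(y)|&\le C\sum_{z\in\{x,y\}}\int_{B(z,2|x-y|)}\frac{\mathrm d|DF|(z')}{|z'-z|^{d-1}}\\
&\le C|x-y|\sum_{z\in\{x,y\}}\mathcal M_{2|x-y|}|DF|(z),
\end{split}
\end{equation}
where $\mathcal M_s$ is the maximal function over radii at most $s$. For a.e.\ $t$, the points $X_t$ and $Y_t$ almost surely avoid the exceptional sets. We will use \eqref{eq:riesz} after linear changes of variables. Their Jacobians cancel in the integrated estimates.

\emph{The drift.} Apply the first inequality to $Ab$ in the variable $Ax$. The derivative is $A\,Db\,A^{-1}$. We bound its total variation by $\sqrt\ell$ times Lebesgue measure, plus
\[
\lambda_\delta=\big(|A\,D^ab\,A^{-1}|-\sqrt\ell\,\big)^++|A\,D^sb\,A^{-1}|.
\]
When $|Z|\le r$, the quotient in the statement is then at most $C\sqrt\ell$ plus the values at $X_t$ and $Y_t$ of the convolution, in the new variable, of $\lambda_\delta$ with
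\[
\frac{C\,\mathbf 1_{\{|z|\le2r\}}}{|z|^{d-1}\max\{|z|,\gamma\delta\}}.
\]
This kernel has integral at most $C\ell+O(1)$. Using the bound on the densities and letting $\delta\to0$, we get the upper bound $C\int\phi^r\de|A\,D^sb\,A^{-1}|$. Now $D^sb=\xi'\otimes n\,\mu$ with $|\xi'|\le1$, and $\xi'\cdot n=0$ because $\dive b\in L^1_\loc$. Thus
\[
|A\xi'||A^{-1}n|\le\big(\gamma+|n-\omega|\big)\big(1+\gamma^{-1}|n-\omega|\big)\le\gamma+4\gamma^{-1}|n-\omega|.
\]

\emph{The noise.} By \eqref{eq:S} and \eqref{eq:f},
\[
|\Delta\sigma|\le\big(g(t,X_t)+g(t,Y_t)\big)|Z|+C\delta+|\Delta f_\delta(m)|.
\]
The first two terms contribute $O(1)$ to the expectation. For the third, apply the second inequality in \eqref{eq:riesz} in the variable $A^2x$. For $\psi\ge0$, the $L^2$ maximal inequality on each superlevel set of $\psi$ gives
\[
\int\psi\,(\mathcal M_sH)^2\de x\le C\int H(x)^2\sup_{B(x,s)}\psi\de x.
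\]
We obtain the upper bound $C\limsup_\delta\ell^{-1}\iint\phi^r|\nabla f_\delta(m)A^{-2}|^2$. If $(e_j)$ is an orthonormal basis of $\omega^\perp$, then
\[
|\nabla f_\delta(m)A^{-2}|^2=|\partial_\omega f_\delta(m)|^2+\gamma^{-4}\sum_j|\partial_{e_j}f_\delta(m)|^2,
\]
and $|e_j\cdot n|\le|n-\omega|$. Lemma \ref{lem:root} concludes the proof.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:path}]
Fix $\gamma\in(0,1)$ and take $\phi_i,\omega_i$ from Lemma \ref{lem:part} with $\tau=\gamma^4$. Let $N_i$ be the function $N$ for $\omega_i$, and set
\begin{gather*}
\Psi(t,x,z)=\sum_i\phi_i(t,x)\log N_i(z),\\
\tau_r=T\wedge\inf\{t:|X_t|\ge R\text{ or }|Z_t|\ge r\}.
\end{gather*}
For $x\in B_{R+1}$ we have $\Psi=\log\langle z\rangle+\sum_i\phi_i\log(N_i/\langle z\rangle)$. There, the following are bounded uniformly in $\delta$:
\[
\Psi-\log\langle z\rangle,\qquad\partial_t\Psi,\qquad\nabla_x\Psi,\qquad\nabla_x^2\Psi,\qquad\langle z\rangle\nabla_x\nabla_z\Psi.
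\]

Apply It\^o's formula to $\Psi(t,X_t,Z_t)$ on $[0,\tau_r]$. As the densities are bounded, the stochastic integral is a square integrable martingale. Since $Z_0=0$, the expected increment of $\Psi$ is at least $\ell\,\mathbb P(|Z_{\tau_r}|=r)-O(1)$.

The terms without derivatives in $z$ have expectation $O(1)$. The mixed term is bounded by a multiple of $\E\int_0^{\tau_r}|\sigma(t,X_t)||\Delta\sigma|/\langle Z_t\rangle\de t$. This is $O(\sqrt\ell)$, by the Cauchy-Schwarz inequality and Lemma \ref{lem:dq}. The remaining terms are
\[
\sum_i\E\int_0^{\tau_r}\phi_i\Big(\nabla\log N_i\cdot\Delta b+\frac12\nabla^2\log N_i:\Delta\sigma\Delta\sigma^T\Big)\de t.
\]
We estimate them by Lemmas \ref{lem:N} and \ref{lem:dq}, divide by $\ell$ and let $\delta\to0$. The result is
\[
\mathbb P(|Z_{\tau_r}|=r)\le C\sum_i\int\phi_i^r\big(\gamma+\gamma^{-3}|n-\omega_i|\big)\de\mu.
\]
Now let $r\to0$. The probability that $X$ and $Y$ differ before $X$ leaves $B_R$ is at most $C\gamma\big(1+\mu([0,T]\times B_{R+2})\big)$. We let $\gamma\to0$, and then $R\to\infty$.
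\end{proof}

\begin{cor}
Let $b,\sigma$ be as in Theorem \ref{thm:path} and $a=\sigma\sigma^T$. Let $u$ be a bounded probability solution of \eqref{eq:fp} with $\iint(|a|+|b|)u<\infty$. Then \eqref{eq:sde} has a strong solution with marginals $u(t,\cdot)$.
\end{cor}
\begin{proof}
Under this integrability condition, the superposition principle \cite[Theorem 2.5]{Tr} gives a weak solution $(X,W)$ with marginals $u$. As in \cite{YW}, let $Y$ be a conditionally independent copy of $X$ given $(X_0,W)$. It solves the same equation and has the same marginals, so $Y=X$. Hence $X$ is an adapted functional of $(X_0,W)$.
\end{proof}

Unlike Theorem \ref{thm:main}, Theorem \ref{thm:path} requires $\dive b$ to have no singular part. We do not know whether this assumption can be removed.

\end{document}
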